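\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[onehalfspacing]{setspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\lo}{\underline{x}}
\newcommand{\hi}{\overline{x}}
\def\d{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{With two attributes, stochastic dominance\\ forces probability mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
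\maketitle

\begin{abstract}
Expected utility and Yaari's dual theory rest on two ways of combining lotteries: mixing probabilities and averaging quantiles. We prove that only the first survives when outcomes have two or more attributes. Every continuous and unanimous rule for combining multivariate lotteries that preserves first-order, or second-order, stochastic dominance is a probability mixture with fixed weights. No associativity, symmetry, invariance or eventwise condition is assumed. Consequently, a rich class of continuous and monotone preferences shares an independence axiom only if all its members maximize expected utility. Moreover, the identity is the only invertible distributional transform that commutes with all coordinatewise utility transforms. In these senses, the duality between utility and probability is confined to one dimension.

\medskip
\noindent\textbf{Key-words}: Dual theory; multivariate risk; stochastic dominance; linear pool; probability distortions
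\end{abstract}

\section{Introduction}

An independence axiom says that the ranking of two lotteries is preserved when both are combined with a third. Its content depends on how lotteries are combined. Mixing probabilities gives the expected utility (EU) theory of \cite{vNM47}. Averaging quantile functions gives the dual utility (DU) theory of \cite{Y87}, which underlies distortion risk measures and Gini-type welfare indices. Both operations return $F$ when $F$ is combined with itself, and both return a better lottery, in the sense of stochastic dominance, when their inputs improve.

\cite{CLW23} gave the symmetry between the two theories an exact form. For distributions on the real line, they showed that the probability distortions are the transforms that commute with all utility transforms, and conversely. They interpret this as evidence that DU is the canonical partner of EU. They also point out that their duality concerns representations, and that the relation between the two independence axioms is less clear.

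Most risks have several attributes, such as wealth and health, or consumption at several dates. EU applies to these risks without change, and a multivariate DU has been sought since \cite{Y86}. The leading proposal, by \cite{GH12}, averages the vector quantiles defined by optimal transport; see also \cite{EGH12} and \cite{PS10}. Its monotonicity axiom refers to the pointwise order of vector quantiles, which compares fewer lotteries than stochastic dominance does. One may ask whether some other construction would respect stochastic dominance itself, as Yaari's does.

Our main result, in Section \ref{sec:rules}, shows that none does. Consider any continuous rule that combines $N$ lotteries on $\R^n$ into one and returns $F$ when all inputs equal $F$. Suppose that first-order improvements of the inputs never hurt a risk-averse EU maximizer who receives the output. If $n\ge2$, then the rule draws one of its inputs at random, with probabilities that do not depend on the inputs. For $n=1$, the same conditions admit infinite-dimensional families of nonlinear rules.

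The reason for the difference is that a second attribute can serve as a label. By perturbing that attribute slightly, we can mark small pieces of probability mass in the inputs, and dominance forces the rule to keep the marked pieces apart. By continuity, the choice of labels has no effect on the total output in the limit. Comparing different labelings of the same inputs then shows that the rule is additive.

Two consequences concern the duality. Section \ref{sec:theories} treats preferences. With two or more attributes, a theory that has an independence axiom, and is rich enough to detect failures of second-order dominance, consists of EU preferences. Section \ref{sec:transforms} treats transforms. The group of invertible transforms that commute with utility transforms, which is infinite-dimensional on the line, becomes trivial.

Section \ref{sec:disc} discusses the scope of these results. The proofs are in Appendices \ref{app:A}--\ref{app:C}.

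\section{The Model}

Let $\M$ be the set of compactly supported distributions on $\R^n$, called \emph{lotteries}. The point mass at $z$ is $\delta_z$, and a lottery is \emph{simple} if its support is finite. We write $F^k\to F$ if the lotteries $F^k$ are supported in a common compact set and converge weakly to $F$. Continuity always refers to this convergence. Vectors are ordered coordinatewise, and ``increasing'' is meant in the weak sense.

\emph{First-order dominance} $F\le_1G$ means that $\int u\,\d F\le\int u\,\d G$ for all increasing continuous $u:\R^n\to\R$. Equivalently, there are random vectors $X\le Y$ with distributions $F$ and $G$ \citep{S65}. \emph{Second-order dominance} $F\le_2G$ means that the same inequality holds for all increasing concave $u$ that are bounded above. On $\M$ the boundedness is immaterial, because $u$ can be truncated.

Clearly $\le_1$ implies $\le_2$. Both relations are preserved by limits, by mixtures and by taking marginals. Both are antisymmetric, because the integrals of the functions $-e^{-\theta\cdot z}$, $\theta\ge0$, determine a distribution.

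Fix $N\ge2$. A \emph{profile} is an element $\bF=(F_1,\dots,F_N)$ of $\M^N$. Order, convergence and simplicity of profiles are understood entry by entry.

\begin{definition}
A \emph{combination rule} is a mapping $A:\M^N\to\M$. It is
\begin{enumerate}[(i)]
\item \emph{unanimous} if $A(F,\dots,F)=F$ for all $F\in\M$;
\item \emph{weakly monotone} if $\bF\le_1\bG$ implies $A(\bF)\le_2A(\bG)$;
\item a \emph{probability mixture} if there are constants $\lambda_1,\dots,\lambda_N\ge0$ with sum $1$, called \emph{weights}, such that $A(\bF)=\sum_i\lambda_iF_i$ for all $\bF$.
\end{enumerate}
\end{definition}

\begin{remark}
Weak monotonicity uses the stronger order on the inputs and the weaker order on the outputs. It therefore holds if $A$ preserves $\le_1$, or preserves $\le_2$, or preserves any order between the two.
\end{remark}

\begin{example}\label{ex:one}
Let $n=1$. Each of the following rules is continuous and unanimous and preserves $\le_1$: the average of the quantile functions; the pointwise maximum, minimum or median of the distribution functions; the angular averages of \cite{TM23}; and the generalized linear pools $d^{-1}(\sum_i\lambda_i\,d\circ F_i)$ of \cite{GR13}, where $d$ is an increasing homeomorphism of $[0,1]$ and $F_i$ is read as a distribution function. Quantile averaging also preserves $\le_2$.
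\end{example}

\section{Combination rules}\label{sec:rules}

The variety in Example \ref{ex:one} disappears as soon as there is a second attribute.

\begin{theorem}\label{th:main}
Let $n\ge2$. A combination rule is continuous, unanimous and weakly monotone if and only if it is a probability mixture.
\end{theorem}

In particular, a rule with these properties that is symmetric in its inputs is the equally weighted mixture. Yaari's operation has the further feature that it combines sure outcomes into a sure outcome. By Theorem \ref{th:main}, a rule with the three properties and this feature must always return the same one of its inputs.

If the lotteries are read as the opinions of experts, a probability mixture is a linear opinion pool. The closest earlier results we know are the characterizations of this pool by \cite{M81} and \cite{W82}. They assume that the pooled probability of an event depends only on the experts' probabilities of that event, or equivalently that pooling commutes with marginalization. Theorem \ref{th:main} assumes nothing of this kind, as the output may depend on the inputs in their entirety. Another related result is due to \cite{FM01}: on a partially ordered set, a stochastically monotone family of distributions need not have a simultaneous monotone coupling. That obstructs rules built from quantile couplings, whereas Theorem \ref{th:main} applies however the rule is built.

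None of the three properties can be omitted.

\begin{example}
Take $N=2$.
\begin{enumerate}[(i)]
\item The distribution of $(X+Y)/2$, for independent $X\sim F$ and $Y\sim G$, defines a continuous and weakly monotone rule that is not unanimous.
\item Translate $F$ and $G$ so that each has the average of the two means as its mean, and then mix them equally. This rule is continuous and unanimous, and it is not a probability mixture.
\item Let $\ell(F)$ be the coordinatewise infimum of the support of $F$, and let $\vee$ be the coordinatewise maximum. Take the distribution of $Z\vee\ell(F)\vee\ell(G)$, where $Z\sim(F+G)/2$. This rule is unanimous and preserves $\le_1$, but it sends $(\delta_y,\delta_z)$ to $\delta_{y\vee z}$.
\end{enumerate}
\end{example}

\section{Dual theories}\label{sec:theories}

We next apply Theorem \ref{th:main} to behavior. A \emph{preference} is a complete and transitive relation $\succsim$ on $\M$. It is \emph{continuous} if its upper and lower contour sets are closed under limits, and \emph{monotone} if $F\le_1G$ implies $G\succsim F$. It is an \emph{EU preference} if it is represented by $F\mapsto\int u\,\d F$ for a continuous function $u$.

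\begin{definition}
A \emph{theory} is a set of continuous and monotone preferences.
\begin{enumerate}[(i)]
\item A theory is \emph{rich} if $F\le_2G$ whenever $G\succsim F$ for all its members.
\item A theory \emph{has an independence axiom} if there is a continuous and commutative operation $\oplus$ on $\M$, with $F\oplus F=F$, such that every member satisfies
\[
F\succsim G\ \Longrightarrow\ F\oplus H\succsim G\oplus H\qquad\text{for all }F,G,H\in\M.
\]
\end{enumerate}
\end{definition}

Richness says that if some risk-averse EU maximizer strictly prefers $F$ to $G$, then so does some member of the theory. For $n=1$, DU has an independence axiom, with quantile averaging as the operation. It is also rich, because the integrals of the quantile function over $(0,p)$, $0<p\le1$, characterize $\le_2$.

\begin{theorem}\label{th:theory}
Let $n\ge2$. A rich theory has an independence axiom if and only if all its members are EU preferences. In that case the operation is necessarily $F\oplus G=(F+G)/2$.
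\end{theorem}

The classical characterization of EU takes probability mixing as given. Theorem \ref{th:theory} leaves the operation unspecified and derives it. The operation can even be left out of the hypotheses, by assuming instead that a population has a convex utility possibility set.

\begin{corollary}\label{cor:convex}
Let $n\ge2$, and let $\mathcal V$ be a set of continuous functionals on $\M$ that represents a rich theory. Suppose that for every closed cube $C$ the set
\[
\{(V(F))_{V\in\mathcal V}:F\in\M,\ F(C)=1\}
\]
is convex. Then each $V\in\mathcal V$ has the form $V(F)=\int u\,\d F$.
\end{corollary}

\section{Probability distortions}\label{sec:transforms}

We now turn to the setting of \cite{CLW23}. For a continuous $u:\R^n\to\R^n$, let $T^u(F)$ be the distribution of $u(X)$, where $X\sim F$. We call $T^u$ a \emph{utility transform} if $u(z)=(u_1(z_1),\dots,u_n(z_n))$ with each $u_j$ increasing and continuous. We call a transform $T:\M\to\M$ \emph{invertible} if it is a continuous bijection with a continuous inverse.

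For $n=1$, each increasing homeomorphism $d$ of $[0,1]$ gives an invertible probability distortion $F\mapsto d\circ F$. It commutes with all utility transforms, and both it and its inverse preserve $\le_1$. Either property could be used to define distortions in higher dimensions. Neither allows probabilities to be distorted.

\begin{theorem}\label{th:transform}
Let $n\ge2$, and let $T:\M\to\M$ be invertible.
\begin{enumerate}[(i)]
\item $T$ and $T^{-1}$ preserve $\le_1$ if and only if $T=T^u$ for a homeomorphism $u$ of $\R^n$ such that $u$ and $u^{-1}$ are increasing.
\item $T$ commutes with every utility transform if and only if $T$ is the identity.
\end{enumerate}
\end{theorem}

Part (i) contrasts with the description by \cite{P88} of the order automorphisms of spaces of univariate distribution functions, among which distortions appear. A similar rigidity is known for order isomorphisms of finite-dimensional cones with sufficiently many extreme rays \citep{AS12}. Invertibility is needed in part (ii). For instance, replacing a lottery by the product of its marginals commutes with all utility transforms.

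\section{Discussions}\label{sec:disc}

On the line, outcomes and probabilities play symmetric roles, and dominance gives no reason to favor EU over DU. With two attributes the symmetry is gone. Dominance and continuity then single out probability mixing, and with it the independence axiom of von Neumann and Morgenstern.

The results do not say that every monotone preference over multivariate lotteries is an EU preference. One can aggregate the attributes into a scalar index and evaluate it by DU. One can also use those functionals of \cite{GH12} that are monotone. Theorem \ref{th:theory} identifies what such approaches must give up: a theory containing a non-EU preference either has no independence axiom, or is unanimous about some comparison that second-order dominance does not support.

Theorem \ref{th:main} also applies to the aggregation of forecasts and risk models. On the line, the supremum under $\le_1$ is used as a conservative aggregate of several models (see \citealp{CMWW24}), and the median is used for robustness. Neither has a continuous, unanimous and weakly monotone counterpart for joint distributions.

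We leave two questions open. The first is whether Theorem \ref{th:main} holds for rules that preserve only the concave order among lotteries with a given mean, or the Blackwell order among experiments with at least three states. The second is whether it holds for the orthant orders. Our proof uses first-order improvements of the inputs, which are unavailable in the first case. It also uses Lemma \ref{lem:split} below, whose test functions are unavailable in the second.

\appendix

\section{Proof of Theorem \ref{th:main}}\label{app:A}

We begin with two lemmas. The first is the fact that allows one coordinate to serve as a label.

\begin{lemma}\label{lem:split}
Fix a coordinate $j$, and let $\nu$ be a finitely supported distribution on $\R$. For $P\in\M$ with $j$-th marginal $\nu$ and an atom $h$ of $\nu$, let $P_h$ be the conditional distribution of the other coordinates given $z_j=h$.
\begin{enumerate}[(i)]
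\item If $P\le_2Q$ and both have $j$-th marginal $\nu$, then $P_h\le_2Q_h$.
\item If $P^-\le_2P\le_2P^+$ and $P^-,P^+$ have $j$-th marginal $\nu$, then so does $P$, and $P^-_h\le_2P_h\le_2P^+_h$. In particular, if $P^-$ and $P^+$ coincide on the hyperplane $\{z_j=h\}$, then $P$ coincides with them there.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write a point as $(x,s)$, where $s$ is its $j$-th coordinate. Let $u:\R^{n-1}\to\R$ be increasing and concave, and let $C$ be an upper bound for $u(x)$ on the supports of $P$ and $Q$. For $M>0$, the function
\[
v(x,s)=\min\{u(x)+M(s-h),\ C+2M(s-h),\ C\}
\]
is increasing, concave and bounded above. The two supports are compact, and $s$ takes finitely many values on them. Hence, for large $M$, on these supports $v$ equals $u(x)$ if $s=h$, equals $C$ if $s>h$, and equals $C+2M(s-h)$ if $s<h$. Since $P$ and $Q$ have the same $j$-th marginal,
\[
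0\le\int v\,\d(Q-P)=\nu(\{h\})\int u\,\d(Q_h-P_h).
\]

(ii) The $j$-th marginal of $P$ both dominates $\nu$ and is dominated by it, so it equals $\nu$. Now apply (i) twice and use antisymmetry.
\end{proof}

For a set $K$, we call the elements $\bx=(x_1,\dots,x_N)$ of $K^N$ \emph{tuples}. A pair $(\bx',\by')$ is an \emph{exchange} of $(\bx,\by)$ if it is obtained by interchanging $x_i$ and $y_i$ for one index $i$.

\begin{lemma}\label{lem:exchange}
Let $K\subseteq\R^{n-1}$ be infinite, and let $\Lambda$ assign a distribution on $\R^{n-1}$ to each tuple. Suppose that $\Lambda(x,\dots,x)=\delta_x$ for all $x\in K$, and that
\begin{equation}\label{eq:exchange}
\Lambda(\bx)+\Lambda(\by)=\Lambda(\bx')+\Lambda(\by')
\end{equation}
for every exchange. Then there are weights $\lambda_i$ such that $\Lambda(\bx)=\sum_i\lambda_i\delta_{x_i}$ for all $\bx\in K^N$.
\end{lemma}

\begin{proof}
A sequence of exchanges turns the $N$ cyclic shifts of $\bx$ into the $N$ constant tuples $(x_i,\dots,x_i)$. Thus the values of $\Lambda$ at these shifts add up to $\sum_i\delta_{x_i}$. As the values are nonnegative measures, $\Lambda(\bx)$ is supported on $\{x_1,\dots,x_N\}$.

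By \eqref{eq:exchange}, the change $D_i(x,y)$ in $\Lambda$ caused by replacing the $i$-th entry $y$ with $x\ne y$ does not depend on the other entries. Taking all of them equal to $y$ gives
\[
D_i(x,y)=\lambda_i(x,y)(\delta_x-\delta_y)\quad\text{with }\lambda_i(x,y)\in[0,1].
\]
For distinct $x,y,z$ we have $D_i(x,y)+D_i(y,z)=D_i(x,z)$. The coefficients of $\delta_x$ and $\delta_z$ give $\lambda_i(x,y)=\lambda_i(x,z)=\lambda_i(y,z)$. Hence $\lambda_i$ depends on neither argument. Changing one entry at a time, we get $\Lambda(\bx)=\delta_y+\sum_i\lambda_i(\delta_{x_i}-\delta_y)$. Taking $\bx=(x,\dots,x)$ with $x\ne y$ shows that $\sum_i\lambda_i=1$.
\end{proof}

Until the end of this appendix, $n\ge2$, and we write a point of $\R^n$ as $(x,h)$. We call $x\in\R^{n-1}$ its \emph{position} and $h\in\R$ its \emph{height}. The position marginal of $F\in\M$ is denoted by $\widehat F$. The main step is to show that position marginals are combined linearly.

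\begin{proposition}\label{prop:marginal}
If $A$ is continuous, unanimous and weakly monotone, then there are weights $\lambda_i$ such that $\widehat{A(\bF)}=\sum_i\lambda_i\widehat F_i$ for all $\bF\in\M^N$.
\end{proposition}

\begin{proof}
For $h\in\R$ and a profile $\bF$ of lotteries on $\R^{n-1}$, let $A^h(\bF)$ be the position marginal of $A(F_1\otimes\delta_h,\dots,F_N\otimes\delta_h)$. The rule $A^h$ is continuous.

In Steps 1--3 we fix $h$ and a cube $K=[-c,c]^{n-1}$, $c>0$, with least element $\lo$ and greatest element $\hi$. We call $(\lo,\dots,\lo)$ the \emph{bottom tuple} and $(\hi,\dots,\hi)$ the \emph{top tuple}. Let $\mathcal P$ be the set of distributions that are supported on $\{x\ge\lo\}$ and have mean at most $\hi$. This set is convex. It is weakly compact, by Markov's inequality and Fatou's lemma. The test functions defining $\le_2$ are bounded and continuous on $\{x\ge\lo\}$, so they define a weakly closed partial order $\le_2$ on $\mathcal P$.

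\medskip
\noindent\emph{Step 1: labeling.} Fix $m\ge2$. A list of tuples $\bx^1,\dots,\bx^m\in K^N$ \emph{generates} the profile with entries $F_i=\frac1m\sum_j\delta_{x^j_i}$. Write $\bx^{-j}$ for the list with $\bx^j$ removed. We construct distributions $Q_m(\bx^j\mid\bx^{-j})\in\mathcal P$, symmetric in the $m-1$ tuples after the bar, with the following properties.
\begin{enumerate}[(a)]
\item Raising any entry of any tuple increases $Q_m$ in the order $\le_2$.
\item If $\bx^j=(x,\dots,x)$, then $Q_m(\bx^j\mid\bx^{-j})=\delta_x$.
\item If the list generates $\bF$, then $\frac1m\sum_jQ_m(\bx^j\mid\bx^{-j})=A^h(\bF)$.
\end{enumerate}

For $\epsilon\in(0,1)$ and a permutation $\sigma$ of $\{1,\dots,m\}$, put $h_j=h+\epsilon\sigma(j)$, and consider the profile on $\R^n$ with entries
\[
F_i^{\epsilon,\sigma}=\frac1m\sum_{j=1}^m\delta_{(x^j_i,\,h_j)}.
\]
Let $x^j_-$ and $x^j_+$ be the coordinatewise minimum and maximum of $x^j_1,\dots,x^j_N$, and put $P^\pm=\frac1m\sum_j\delta_{(x^j_\pm,\,h_j)}$. Then $P^-\le_1F_i^{\epsilon,\sigma}\le_1P^+$ for every $i$. Unanimity and weak monotonicity give
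\[
P^-\le_2A(\bF^{\epsilon,\sigma})\le_2P^+.
\]
By Lemma \ref{lem:split}(ii),
\[
A(\bF^{\epsilon,\sigma})=\frac1m\sum_jQ_j^{\epsilon,\sigma}\otimes\delta_{h_j},
\qquad
\delta_{x^j_-}\le_2Q_j^{\epsilon,\sigma}\le_2\delta_{x^j_+}.
\]
Testing the first inequality with the minimum of a coordinate and $-c$, and comparing means in the second, we see that $Q_j^{\epsilon,\sigma}\in\mathcal P$.

The average of $Q_j^{\epsilon,\sigma}$ over all $\sigma$ depends only on $\bx^j$ and on the multiset of the other tuples. Denote it by $Q_m^\epsilon(\bx^j\mid\bx^{-j})$. It satisfies (b) by the bounds just displayed. It satisfies (a) by weak monotonicity and Lemma \ref{lem:split}(i), applied for each $\sigma$. Moreover, $\frac1m\sum_jQ_m^\epsilon(\bx^j\mid\bx^{-j})$ is the average over $\sigma$ of the position marginals of $A(\bF^{\epsilon,\sigma})$. By continuity of $A$, this average tends to $A^h(\bF)$ as $\epsilon\downarrow0$.

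By Tychonoff's theorem, the functions $Q_m^\epsilon:(K^N)^m\to\mathcal P$ converge pointwise along a subnet as $\epsilon\downarrow0$. The limit $Q_m$ satisfies (a)--(c).

\medskip
\noindent\emph{Step 2: additivity.} For $0\le k\le m-1$, let $Q_{m,k}(\bx)$ be the value of $Q_m(\bx\mid\cdot)$ when $k$ of the other tuples are top tuples and the rest are bottom tuples. By (a), it is increasing in $k$.

Let $(\bx',\by')$ be an exchange of $(\bx,\by)$, and let $0\le k\le m-2$. Let $\mathbf w$ be a list of $k$ top tuples and $m-2-k$ bottom tuples. The lists $(\bx,\by,\mathbf w)$ and $(\bx',\by',\mathbf w)$ generate the same profile. By (b) and (c),
\[
Q_m(\bx\mid\by,\mathbf w)+Q_m(\by\mid\bx,\mathbf w)
=Q_m(\bx'\mid\by',\mathbf w)+Q_m(\by'\mid\bx',\mathbf w).
\]
Replace the first tuple after each bar by the bottom tuple on the left side, and by the top tuple on the right side. By (a),
\begin{equation}\label{eq:shift}
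\tfrac12Q_{m,k}(\bx)+\tfrac12Q_{m,k}(\by)\ \le_2\ \tfrac12Q_{m,k+1}(\bx')+\tfrac12Q_{m,k+1}(\by').
\end{equation}

We remove the shift from $k$ to $k+1$ by averaging. Fix an integer $r\ge3$. For each integer $b\ge1$, put $m=rb$ and
\[
\Lambda_b^-=\frac1b\sum_{k=0}^{b-1}Q_{m,k},
\qquad
\Lambda_b^+=\frac1b\sum_{k=m-b}^{m-1}Q_{m,k}.
\]
By Tychonoff's theorem, there is a subnet, with $b\to\infty$, along which $\Lambda^-_b$ and $\Lambda^+_b$ converge pointwise to functions $\Lambda^-,\Lambda^+:K^N\to\mathcal P$.

Shifting the range of $k$ by one changes either average by a signed measure of total variation at most $2/b$. Hence, averaging \eqref{eq:shift} over $0\le k\le b-1$, or over $m-b-1\le k\le m-2$, and passing to the limit, we obtain
\[
\tfrac12\Lambda^\pm(\bx)+\tfrac12\Lambda^\pm(\by)\le_2\tfrac12\Lambda^\pm(\bx')+\tfrac12\Lambda^\pm(\by').
\]
The pair $(\bx,\by)$ is also an exchange of $(\bx',\by')$, so equality holds by antisymmetry. By (b) and Lemma \ref{lem:exchange}, $\Lambda^\pm(\bx)=\sum_i\lambda_i^\pm\delta_{x_i}$ for some weights $\lambda_i^\pm$.

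Since $Q_{m,k}$ increases with $k$, we have $\Lambda^-(\bx)\le_2\Lambda^+(\bx)$. Take $x_i=\hi$ and all other entries equal to $\lo$, and compare means. This gives $\lambda_i^-\le\lambda_i^+$ for each $i$. Both vectors have sum $1$, so they are equal. Thus there are weights $\lambda_i^{(r)}$ with
\begin{equation}\label{eq:same}
\Lambda^-(\bx)=\Lambda^+(\bx)=\sum_i\lambda_i^{(r)}\delta_{x_i},\qquad\bx\in K^N.
\end{equation}

\medskip
\noindent\emph{Step 3: $A^h$ is a probability mixture.} Let $\bF$ be a simple profile on $K$, and let $\pi=F_1\otimes\dots\otimes F_N$, a finitely supported distribution of tuples. For each $b$, choose a list of $m=rb$ tuples consisting of $b$ bottom tuples, $b$ top tuples, and $m-2b$ further tuples from the support of $\pi$. Choose the further tuples so that their empirical distribution $\pi_b$ tends to $\pi$. The generated profile $\bF^b$ then converges to the profile $\bF^{(r)}$ with entries
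\[
F_i^{(r)}=\rho+(1-2/r)F_i,\qquad\text{where }\rho=(\delta_{\lo}+\delta_{\hi})/r.
\]

Let $\bx^j$ be one of the $m-2b$ further tuples. The list $\bx^{-j}$ contains $b$ top tuples and $b$ bottom tuples. Therefore (a) gives
\[
\Lambda_b^-(\bx^j)\le_2Q_{m,b}(\bx^j)\le_2Q_m(\bx^j\mid\bx^{-j})\le_2Q_{m,m-1-b}(\bx^j)\le_2\Lambda_b^+(\bx^j).
\]
By (b) and (c), it follows that
\[
\rho+(1-2/r)\int\Lambda_b^-\,\d\pi_b\ \le_2\ A^h(\bF^b)\ \le_2\ \rho+(1-2/r)\int\Lambda_b^+\,\d\pi_b.
\]
The integrals are sums over a fixed finite set. Pass to the limit along the subnet of Step 2. By \eqref{eq:same}, both bounds converge to $\sum_i\lambda_i^{(r)}F_i^{(r)}$, and by continuity the middle term converges to $A^h(\bF^{(r)})$. Hence
\[
A^h(\bF^{(r)})=\sum_i\lambda_i^{(r)}F_i^{(r)}.
\]

The weights $\lambda^{(r)}$ do not depend on $\bF$. Let $r\to\infty$ along a subsequence on which they converge, say to $\lambda^h$. By continuity, $A^h(\bF)=\sum_i\lambda_i^hF_i$ for all simple profiles on $K$, and hence for all profiles on $K$. This identity determines $\lambda^h$, and the cubes are nested, so $\lambda^h$ does not depend on $c$.

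\medskip
\noindent\emph{Step 4: general heights.} If $h<h'$, weak monotonicity gives $A^h(\bF)\le_2A^{h'}(\bF)$ for all profiles on $\R^{n-1}$. Comparing means as at the end of Step 2, we get $\lambda^h=\lambda^{h'}$. Call this vector $\lambda$.

Now let $\bF\in\M^N$, with all heights in $[h,h']$. Then $\widehat F_i\otimes\delta_h\le_1F_i\le_1\widehat F_i\otimes\delta_{h'}$. Applying $A$ and taking position marginals, we find that $\widehat{A(\bF)}$ both dominates $\sum_i\lambda_i\widehat F_i$ and is dominated by it. The two are therefore equal.
\end{proof}

It remains to determine how position and height are coupled in the output.

\begin{proof}[Proof of Theorem \ref{th:main}]
The ``if'' part is immediate. For the ``only if'' part, take the weights from Proposition \ref{prop:marginal}. We prove
\begin{equation}\label{eq:goal}
A(\bF)=\sum_i\lambda_iF_i
\end{equation}
in two stages.

First, let $\bF$ be a simple profile whose entries all have the same height marginal $\nu$. Choose $\lo,\hi\in\R^{n-1}$ below and above all positions that occur, and fix an atom $h$ of $\nu$. Define $\bG^+$ by changing the position of every atom at a height other than $h$ to $\hi$. Define $\bG^-$ in the same way, using $\lo$. Then $\bG^-\le_1\bF\le_1\bG^+$.

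Off the hyperplane of height $h$, all entries of $\bG^+$ equal the same measure $R$. With $t=\nu(\{h\})$, we have $R+t\delta_{(\lo,h)}\le_1G_i^+\le_1R+t\delta_{(\hi,h)}$ for each $i$. Hence
\[
R+t\delta_{(\lo,h)}\le_2A(\bG^+)\le_2R+t\delta_{(\hi,h)}.
\]
By Lemma \ref{lem:split}(ii), $A(\bG^+)$ has height marginal $\nu$ and equals $R$ off that hyperplane. The signed measure $A(\bG^+)-\sum_i\lambda_iG_i^+$ is thus concentrated at height $h$. Its position marginal vanishes by Proposition \ref{prop:marginal}, so it is zero. Likewise, $A(\bG^-)=\sum_i\lambda_iG_i^-$.

At height $h$, both of these outputs coincide with $\sum_i\lambda_iF_i$. Since $A(\bG^-)\le_2A(\bF)\le_2A(\bG^+)$, Lemma \ref{lem:split}(ii) shows that $A(\bF)$ does too, and that its height marginal is $\nu$. As $h$ was arbitrary, \eqref{eq:goal} holds for all simple profiles with a common height marginal.

Second, fix $c>0$, and consider a profile $\bF$ on $[-c,c]^n$ with the following properties, for some $m\ge2$:
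\begin{itemize}
\item each $F_i$ is uniform on $m$ points;
\item the $Nm$ points have distinct first coordinates;
\item each $F_i$ has an atom at height $-c$ and an atom at height $c$.
\end{itemize}
Every profile on $[-c,c]^n$ is a limit of such profiles. By continuity, it suffices to prove \eqref{eq:goal} for them.

Fix $i$ and an atom $z=(x,h)$ of $F_i$. We define $\bG^+\ge_1\bF$ by changing heights only. In $F_i$, keep $z$ and raise all other atoms to height $c$. In each $F_l$ with $l\ne i$, raise one atom from height $-c$ to height $h$, and raise all other atoms to height $c$. Every entry of $\bG^+$ has height marginal $\frac1m\delta_h+(1-\frac1m)\delta_c$. Define $\bG^-\le_1\bF$ symmetrically, lowering atoms and interchanging the roles of $c$ and $-c$. By the first stage and weak monotonicity,
\[
\sum_l\lambda_lG_l^-\le_2A(\bF)\le_2\sum_l\lambda_lG_l^+.
\]
No position has changed, so the two bounds have the same marginal in the first coordinate. On the hyperplane of points having the same first coordinate as $z$, both bounds equal $(\lambda_i/m)\delta_z$. Lemma \ref{lem:split}(ii), now applied to the first coordinate, gives $A(\bF)(\{z\})=\lambda_i/m$.

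This holds for each of the $Nm$ points, and these masses add up to $1$. Hence \eqref{eq:goal} holds.
\end{proof}

\section{Proofs of Theorem \ref{th:theory} and Corollary \ref{cor:convex}}\label{app:B}

We use the theorem of \cite{HM53}, in the following form. Let $\succsim$ be a complete and transitive relation on a convex set. Suppose that the sets $\{\alpha:\alpha F+(1-\alpha)G\succsim H\}$ and $\{\alpha:H\succsim\alpha F+(1-\alpha)G\}$ are always closed in $[0,1]$, and that $F\sim G$ implies $(F+H)/2\sim(G+H)/2$. Then $\succsim$ is represented by an affine real-valued functional.

\begin{proof}[Proof of Theorem \ref{th:theory}]
EU preferences satisfy independence for the operation $(F+G)/2$, which proves the ``if'' part.

Conversely, let a rich theory have an independence axiom with operation $\oplus$. Suppose that $F\le_1F'$ and $G\le_1G'$. By monotonicity, independence and commutativity, every member satisfies
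\[
F'\oplus G'\succsim F'\oplus G\succsim F\oplus G.
\]
Richness gives $F\oplus G\le_2F'\oplus G'$, so $\oplus$ is weakly monotone. By Theorem \ref{th:main} and commutativity, $F\oplus G=(F+G)/2$.

Each member therefore satisfies the conditions of Herstein and Milnor, and has an affine representation $V$. We check that $V$ is continuous. Suppose that $F^k\to F$ and $V(F^k)\ge V(F)+\epsilon$ for infinitely many $k$, where $\epsilon>0$. The range of $V$ is an interval, so $V(G)=V(F)+\epsilon$ for some $G$. Continuity of the preference gives $F\succsim G$, a contradiction. The case $V(F^k)\le V(F)-\epsilon$ is symmetric.

Thus $u(z)=V(\delta_z)$ is continuous. The identity $V(F)=\int u\,\d F$ holds for simple $F$ because $V$ is affine, and for all $F$ by continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
By richness and antisymmetry of $\le_2$, the set $\mathcal V$ separates lotteries. By convexity, for all $F,G$ there is then a unique lottery $F\oplus G$ with
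\[
V(F\oplus G)=\tfrac12V(F)+\tfrac12V(G),\qquad V\in\mathcal V,
\]
and it is supported in every closed cube that supports $F$ and $G$.

If $F^k\to F$ and $G^k\to G$, the lotteries $F^k\oplus G^k$ are supported in a common cube. Each of their weak cluster points satisfies the equations defining $F\oplus G$. By compactness, $\oplus$ is continuous. It is clearly commutative, satisfies $F\oplus F=F$, and gives an independence axiom. By Theorem \ref{th:theory}, $F\oplus G=(F+G)/2$.

Each $V$ thus preserves midpoints. Hence $V(F)=\int V(\delta_z)\,F(\d z)$ for simple $F$ with dyadic probabilities, and by continuity for all $F$.
\end{proof}

\section{Proof of Theorem \ref{th:transform}}\label{app:C}

We first show that commutation implies monotonicity.

\begin{lemma}\label{lem:commute}
A continuous transform $T:\M\to\M$ that commutes with every utility transform preserves $\le_1$.
\end{lemma}

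\begin{proof}
Write a simple lottery $P$ as a finite list of weighted points, with repetitions allowed. Let $P'$ be obtained by moving the $j$-th coordinate of one point from $a$ to $b>a$.

Suppose that no other point of the list has its $j$-th coordinate in $[a,b)$. For small $\epsilon>0$, choose an increasing continuous $u_j\ge\mathrm{id}$ with $u_j(a)=b$ that equals the identity outside $(a-\epsilon,b)$. Let the other components of $u$ be the identity. Then $P'=T^u(P)$, and so $T(P')=T^u(T(P))\ge_1T(P)$.

Suppose instead that no other point has its $j$-th coordinate in $(a,b]$. In the same way, $P=T^v(P')$ for a utility transform with $v\le\mathrm{id}$, and again $T(P)\le_1T(P')$.

Every upward move of a point splits into finitely many moves of these two kinds. By the coupling characterization of $\le_1$, it follows that $T$ preserves $\le_1$ among simple lotteries. For general $F\le_1G$, round all coordinates down to multiples of $1/k$. This gives simple lotteries $F^k\le_1G^k$ converging to $F$ and $G$, and continuity yields $T(F)\le_1T(G)$.
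\end{proof}

\begin{proof}[Proof of Theorem \ref{th:transform}]
Both ``if'' parts are clear.

(i) The rule $(F,G)\mapsto T^{-1}(\frac12T(F)+\frac12T(G))$ is continuous, unanimous and symmetric, and it preserves $\le_1$. By Theorem \ref{th:main},
\[
T\big(\tfrac12F+\tfrac12G\big)=\tfrac12T(F)+\tfrac12T(G).
\]
The point masses are exactly the lotteries that are not midpoints of two distinct lotteries. Hence $T(\delta_z)=\delta_{u(z)}$ for a bijection $u$ of $\R^n$. The maps $u$ and $u^{-1}$ are continuous and increasing, because $T$ and $T^{-1}$ are. The displayed identity gives $T=T^u$ on simple lotteries with dyadic probabilities, and continuity extends this to $\M$.

(ii) If $T$ commutes with every utility transform, then so does $T^{-1}$. By Lemma \ref{lem:commute} and part (i), $T=T^u$ for some $u$. The constant map with value $z$ defines a utility transform, and commutation with it gives $T(\delta_z)=\delta_z$. Hence $u$ is the identity.
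\end{proof}

\end{document}
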